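# Differentiating the intermediate covariant Lyapunov vectors

Claude

*Autonomous unpublished manuscript*

### A sharp existence threshold and a two-sided method for their curvature

**Abstract.** The differential CLV method of Chandramoorthy and Wang computes the derivative of the leading covariant Lyapunov vector (CLV) along itself. We treat the remaining unstable CLVs $V^i$, $i\ge2$. On a hyperbolic attractor whose unstable bundle has a dominated splitting into lines, the self-derivative exists almost everywhere if the Lyapunov exponents satisfy $\lambda_{i-1}>2\lambda_i$. The original iteration diverges in this range, and we give a two-sided method that converges exponentially. The threshold is sharp: for an open and dense set of perturbed Cat maps in any dimension, $V^i$ is differentiable along itself to order $\beta$ at typical points exactly when $\beta<\lambda_{i-1}/\lambda_i-1$. The same holds for $V^2$ on general attractors of the above type. Near an irreducible Cat map with two unstable directions we find all exceptions: $V^2$ has a self-derivative almost everywhere if and only if $\lambda_1>2\lambda_2$ or $\lambda_1$ is the same on all periodic orbits.

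## 1 Introduction

Sensitivity analysis of chaotic systems uses second-order information about the tangent dynamics. Chandramoorthy and Wang [1] introduced a recursion along trajectories for the derivative $W^i$ of the CLV $V^i$ in its own direction. This *self-derivative* is the curvature vector of the curves tangent to $V^i$. They proved that the recursion converges for $i=1$. For an unstable index $i\ge2$, their estimate gives convergence if $\lambda_1<2\lambda_i$. Later algorithms [2, 3] handle unstable manifolds of any dimension, but they differentiate the unstable subspace as a whole, not the individual CLVs.

For $i\ge2$, existence must be settled first. It is asserted in [1, Section 2.5] that all unstable CLVs are smooth along unstable manifolds, but in general only the first is. We prove the following.

1. **Existence and computation.** If $\lambda_{i-1}>2\lambda_i$, then $W^i$ exists almost everywhere, and a forward and a backward sweep compute it with exponentially small error (Theorems 1 and 2).
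2. **Sharpness.** Generically, $W^i$ exists almost nowhere if $\lambda_{i-1}\le2\lambda_i$, and there is an exact threshold at every order (Theorem 3). For these maps, the iteration of [1] diverges when $W^i$ exists, and $W^i$ does not exist when the iteration converges.
3. **The exceptions.** For perturbed irreducible Cat maps with two unstable directions, the threshold is exceeded exactly when $\lambda_1$ is constant over periodic orbits. The curves tangent to $V^2$ are then $C^\infty$ (Theorem 4).

The closest earlier work is by Jiang, Pesin and de la Llave [4]. They constructed Anosov maps whose intermediate leaves have finitely many derivatives and showed that such maps are abundant. We determine the exact regularity at typical points, including the endpoint. Fontich, de la Llave and Martín [5] construct smooth invariant families of curves tangent to a nonresonant CLV at a single point. These need not be integral curves, and their curvature need not be a derivative of the CLV.

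On $\mathbb T^3$, Gogolev [6] proved that weak unstable leaves are smooth when *all* periodic exponents equal those of the linear map. In [7] he related a constant strong exponent to absolute continuity of the weak foliation. Kalinin and Sadovskaya [8] and Xu and Zhang [9] derive rigidity from regularity *across* the weak leaves. Theorem 4 involves one exponent, and only pointwise regularity *along* the leaves.

Several tools are borrowed. The two sweeps implement the Lyapunov–Perron formula in the manner of Ginelli et al. [10]. Our coordinates are a partial version of the normal forms in [11, 12]. Testing whether a "template" is a polynomial follows [13, 14], and parallels the dichotomy for Weierstrass-type graphs [15].

Section 2 fixes the setting and Section 3 presents the algorithm. Section 4 establishes the threshold, Section 5 treats Cat maps, and Section 6 concludes. The longer proofs are in the appendices.

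## 2 Problem setup and definitions

### 2.1 Tangent dynamics

Let $\varphi$ be a $C^\infty$ diffeomorphism from an open subset of $\mathbb R^m$ or $\mathbb T^m$ onto its image. Let $\mu$ be an ergodic probability measure on a compact invariant set $\Lambda$, and write $x_n=\varphi^nx$. The Lyapunov exponents are $\lambda_1\ge\dots\ge\lambda_m$, of which $d_u$ are positive. If $\lambda_j$ is simple, the CLV $V^j$ is a unit vector spanning its Oseledets line $E^j$, and
$$d\varphi_xV^j_x=z_{x,j}V^j_{x_1}.$$
We choose signs so that $z_{x,j}>0$. Formally, we work on the finite cover of $\Lambda$ on which the lines are oriented. A change of orientation only changes the signs of the coordinates used below.

### 2.2 Uniform hyperbolicity

We call $\Lambda$ a *simple attractor* if it is a transitive uniformly hyperbolic attractor, $E^u=E^1\oplus\dots\oplus E^{d_u}$ is a continuous invariant splitting into lines, and for some $N_0$,
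$$\|d\varphi^{N_0}V^1\|>\dots>\|d\varphi^{N_0}V^{d_u}\|>1\quad\text{on }\Lambda.$$

We use the following standard facts [16, 17, 18]. This structure persists under perturbation, and the lines are Hölder continuous. The bundle $E^1\oplus\dots\oplus E^i$ is tangent to strong unstable leaves $\mathcal F^i(x)\subset\Lambda$. These are $C^\infty$, and locally depend continuously on $(x,\varphi)$ in the $C^\infty$ topology. The SRB measure is ergodic, has support $\Lambda$, and has conditional measures equivalent to volume on unstable leaves.

### 2.3 Perturbed Cat maps

Let $L\in GL(m,\mathbb Z)$ be hyperbolic, with simple real unstable eigenvalues $\nu_1>\dots>\nu_{d_u}>1$. Let $v_j$ be the eigenvectors and $\ell_j$ the corresponding linear coordinates. A *perturbed Cat map* is a $C^\infty$ map of $\mathbb T^m$ sufficiently $C^1$-close to $L$. The torus is then a simple attractor, and we orient $E^j$ like $v_j$.

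There is a homeomorphism $H$ with $H\circ\varphi=L\circ H$. On $\mathbb R^m$, its coordinates $h_j=\lim_n\nu_j^{-n}\ell_j\circ\varphi^n$ satisfy $h_j\circ\varphi=\nu_jh_j$, and $h_j-\ell_j$ is continuous and periodic. The next lemma is standard.

**Lemma 1.** *For $j\le d_u$, the map $(h_1,\dots,h_j)$ is a homeomorphism from the lifted leaf $\mathcal F^j(x)$ onto $\mathbb R^j$. There is exactly one complete curve tangent to $E^j$ through $x$. It is the subset of this leaf on which $h_k=h_k(x)$ for all $k<j$.*

*Proof.* The leaf is complete and nearly parallel to $\operatorname{span}(v_1,\dots,v_j)$, so $(\ell_1,\dots,\ell_j)$ is a bi-Lipschitz diffeomorphism onto $\mathbb R^j$. The map $(h_1,\dots,h_j)$ is at bounded distance from it, hence proper and onto. Two points with the same image stay at bounded leaf distance under forward iteration, so they coincide.

The length of a curve tangent to $E^j$ grows more slowly than $\nu_k^n$ for $k<j$, so $h_k$ is constant on it. A complete such curve is unbounded in both directions and therefore fills the stated line. ∎

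Call $L$ *irreducible* if its characteristic polynomial is irreducible over $\mathbb Q$. Every nonzero $L$-invariant subspace is then dense in $\mathbb T^m$. Since $H$ preserves unstable leaves, it sends curves tangent to $E^{d_u}$ to lines parallel to $v_{d_u}$. Thus every half of such a complete curve is dense.

### 2.4 Self-derivatives of arbitrary order

On a simple attractor, an *integral curve* of $V^i$ through $x$ is a unit-speed $C^1$ curve $\mathcal C$ in $\mathcal F^i(x)$, tangent to $E^i$, with $\mathcal C(0)=x$. Such curves exist by Peano's theorem. We do not assume uniqueness.

For $\beta>0$, we say that $V^i$ *has order $\beta$* at $x$ along $\mathcal C$ if
$$\mathcal C'(s)=\text{a polynomial in }s+o(|s|^\beta).$$
This property is invariant under $\varphi^{\pm1}$. Order 1 means that $\mathcal C''(0)$ exists. The self-derivative $W^i_x$ exists if $\mathcal C''(0)$ exists and is the same for all integral curves through $x$.

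Where it exists, $W^i$ is measurable. Indeed, each component is the limit of the upper semicontinuous functions obtained by maximizing that component of $n(\mathcal C'(1/n)-\mathcal C'(0))$ over integral curves.

## 3 A two-sided algorithm for the self-derivatives

This section needs no uniform hyperbolicity. Let $\lambda_i>0$ be simple, and put $\Pi_x=I-V^i_x(V^i_x)^T$. The curvature vector of a curve is its normal acceleration divided by its squared speed. Applied to $\varphi\circ\mathcal C$, this gives the recursion of [1] for vectors normal to $V^i$:
$$W_{x_1}=A_xW_x+b_x,\qquad A_x=\frac{\Pi_{x_1}d\varphi_x}{z_{x,i}^2},\qquad b_x=\frac{\Pi_{x_1}d^2\varphi_x(V^i_x,V^i_x)}{z_{x,i}^2}.\tag{1}$$

The cocycle $A$ has exponents $\lambda_j-2\lambda_i$, $j\ne i$. Let $k$ be the number of positive ones, so $k\le i-1$. These $k$ components must be solved backward in time.

Subscripts $n$ now denote evaluation at $x_n$. Let the columns of $Q_n$ be an orthonormal basis of $\Pi_n(E^1\oplus\dots\oplus E^k)$, obtained by QR factorization. Then $A_nQ_n=Q_{n+1}R_n$, where $R_n=Q_{n+1}^TA_nQ_n$ is invertible.

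**Forward sweep.** Set $Y_{-N}=0$. For $n=-N,\dots,N-1$, compute
$$r_n=Q_{n+1}^T(A_nY_n+b_n),\qquad Y_{n+1}=A_nY_n+b_n-Q_{n+1}r_n.$$

**Backward sweep.** Set $c_N=0$. For $n=N-1,\dots,0$, compute
$$c_n=R_n^{-1}(c_{n+1}-r_n).$$

The output is $W^{(N)}=Y_0+Q_0c_0$. The method uses only the first $i$ CLVs and one evaluation of $d^2\varphi(V^i,V^i)$ per step. For $k=0$ it is the method of [1].

**Theorem 1.** *Suppose that $\gamma:=\min_{j\ne i}|\lambda_j-2\lambda_i|>0$.*

*(a) Equation (1) has a unique measurable solution $\widehat W$, up to null sets. In particular, $\widehat W=W^i$ whenever $W^i$ exists almost everywhere.*

*(b) For $\mu$-a.e. $x$, $\ \limsup_N\frac1N\log\|W^{(N)}-\widehat W_x\|\le-\gamma$.*

*(c) If $\lambda_1>2\lambda_i$, then for $\mu$-a.e. $x$, forward iteration of (1) diverges at rate $\lambda_1-2\lambda_i$ for every initial vector outside a proper affine subspace.*

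The proof is in Appendix A.

## 4 The threshold for differentiability

Let $\Lambda$ be a simple attractor, let $2\le i\le d_u$, and put $\kappa=\lambda_{i-1}/\lambda_i>1$.

**Theorem 2.** *(a) At $\mu$-a.e. point, $V^i$ has every order $\beta<\kappa-1$ along every integral curve. If $\lambda_{i-1}>2\lambda_i$, then $W^i$ exists almost everywhere, $\gamma>0$, and the two-sided method converges to $W^i$.*

*(b) Let $Z_i\subset\Lambda$ be the closed set defined in Section 4.3, which does not depend on $\mu$. Unless $\operatorname{supp}\mu\subset Z_i$, at $\mu$-a.e. point $V^i$ has order $\kappa-1$ along no integral curve. A $C^\infty$ integral arc of $V^2$ passes through every point of $Z_2$.*

**Theorem 3.** *Consider either*

*(i) maps near a given map with a simple attractor, with $i=2$; or*

*(ii) perturbed Cat maps, with any $2\le i\le d_u$.*

*For a $C^\infty$-open and dense set of these maps, and every fully supported ergodic $\mu$, including the SRB measure, we have at $\mu$-a.e. point and along every integral curve*
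$$V^i\text{ has order }\beta\iff\beta<\frac{\lambda_{i-1}}{\lambda_i}-1.\tag{2}$$
*In particular, $W^i$ exists almost everywhere if $\lambda_{i-1}>2\lambda_i$, and almost nowhere otherwise.*

We prove Theorem 2 below and Theorem 3 in Appendix C.

### 4.1 Change of coordinates

Rescale each $V^j$ by a positive continuous function, so that its stretching factor becomes the geometric mean of $z_{\cdot,j}$ over $N_0$ steps. This gives vectors $e^j$ with
$$d\varphi_xe^j_x=a_j(x)e^j_{x_1},\qquad a_1>\dots>a_i>1,\qquad\int\log a_j\,d\mu=\lambda_j.$$
Along the orbit of $x$, put
$$\alpha_n=\prod_{l=0}^{n-1}a_{i-1}(x_l),\qquad\zeta_n=\prod_{l=0}^{n-1}a_i(x_l).$$
Fix an integer $d\ge2$ with $a_{i-1}<a_i^{d+1}$ on $\Lambda$, so that $\kappa<d+1$. Let $\mathcal P$ be the space of real polynomials of degree at most $d$.

**Lemma 2.** *There are $C^\infty$ functions $t_x,u_x$ on $\mathcal F^i(x)$, vanishing at $x$ and depending continuously on $(x,\varphi)$, with the following properties.*

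*(a) For some $P_x\in\mathcal P$,*
$$t_{x_1}\circ\varphi=a_i(x)t_x,\qquad u_{x_1}\circ\varphi=a_{i-1}(x)u_x+P_x(t_x).$$

*(b) For $y\in\mathcal F^i(x)$, put $\rho_j(x,y)=\prod_{n\ge1}a_j(x_{-n})/a_j(y_{-n})$. Then*
$$dt_x(e^i_y)=\rho_i(x,y)>0,\qquad du_x(e^{i-1}_y)=\rho_{i-1}(x,y)>0.$$
*Also $dt_x(e^j_y)=0$ for $j<i$, and $du_x(e^j_y)=0$ for $j<i-1$. For some $P_{x,y}\in\mathcal P$,*
$$t_x=t_x(y)+\rho_i(x,y)t_y,\qquad u_x=\rho_{i-1}(x,y)u_y+P_{x,y}(t_x).$$

*(c) Let $w\in\mathbb R^{i-1}$ be the components of $y-x$ along $e^1_x,\dots,e^{i-1}_x$. For a small uniform $\delta$, the pair $(w,t_x)$ is a leaf chart onto $B=[-\delta,\delta]^i$. From the chart at $x_n$ to the chart at $x$, the map $\varphi^{-n}$ sends $B$ into $B$ and has the form*
$$(w,\tau)\mapsto\big(G^n_x(w,\tau),\,\tau/\zeta_n\big),\qquad\|\partial_wG^n_x\|_{C^r(B)}\le C_r/\alpha_n\quad\text{for every }r.$$

The proof is in Appendix B.

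For small $\delta$, every integral curve through $x$, suitably extended, crosses the chart as a graph $w=\Psi(t)$, $|t|\le\delta$, with $|\Psi'|\le1$. Let $\mathcal G_x$ be the set of these graphs. By the Arzelà–Ascoli theorem and continuity of $E^i$, the set of pairs $(x,\Psi)$ is compact. The *template* of the curve is the function $\psi$ for which $u_x=\psi(t_x)$ along it.

Taylor expansions are preserved by integration, smooth composition and inversion. Hence $V^i$ has order $\beta$ exactly when $\Psi'$ is a polynomial plus $o(|t|^\beta)$. In that case $\psi$ is a polynomial of degree at most $\beta+1$ plus $o(|t|^{\beta+1})$.

Finally, put $I_n=[-\delta/\zeta_n,\delta/\zeta_n]$. The map $\varphi^n$ sends the part of $\Psi$ over $I_n$ to some $\Psi_n\in\mathcal G_{x_n}$, and
$$\Psi(t)=G^n_x(\Psi_n(\zeta_nt),\zeta_nt),\qquad t\in I_n.$$

### 4.2 Existence below the threshold

Choose a noninteger $\kappa'\in(1+\beta,\kappa)$ and let $q=\lfloor\kappa'\rfloor$. By Birkhoff's theorem, for a.e. $x$ there is $c>0$ with $\alpha_n\ge c\zeta_n^{\kappa'}$ for all $n$.

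Define smooth approximations $\Psi^{[n]}(t)=G^n_x(0,\zeta_nt)$ on $I_n$, so $\Psi^{[0]}=0$. Let $f_n=\Psi^{[n+1]}-\Psi^{[n]}$. We apply Lemma 2(c) to the identity
$$G^n_x(\chi(\tau),\tau)-G^n_x(0,\tau)=\int_0^1\partial_wG^n_x(s\chi(\tau),\tau)\,\chi(\tau)\,ds,$$
first with $\chi=\Psi_n$ and then with $\chi(\tau)=G^1_{x_n}(0,a_i(x_n)\tau)$. This gives
$$|(\Psi-\Psi^{[n]})'|\le C\zeta_n^{1-\kappa'}\ \text{ on }I_n,\qquad|f_n^{(r)}|\le C_r\zeta_n^{r-\kappa'}\ \text{ on }I_{n+1}.$$

Let $\Gamma_n$ be the Taylor polynomial of $f_n$ at 0 of degree $q$. Since $q<\kappa'$ and $\zeta_n$ grows geometrically, $\Gamma=\sum_n\Gamma_n$ converges. For $t\in I_n\setminus I_{n+1}$, the number $|t|$ is comparable to $1/\zeta_n$, and
$$
\begin{aligned}
|\Psi'(t)-\Gamma'(t)|&\le|(\Psi-\Psi^{[n]})'(t)|+\sum_{l<n}|f_l'(t)-\Gamma_l'(t)|+\sum_{l\ge n}|\Gamma_l'(t)|\\
&\le C\Big(\zeta_n^{1-\kappa'}+\sum_{l<n}\zeta_l^{q+1-\kappa'}|t|^q+\sum_{l\ge n}\sum_{r=1}^q\zeta_l^{r-\kappa'}|t|^{r-1}\Big)\le C'|t|^{\kappa'-1}.
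\end{aligned}
$$
Thus $V^i$ has order $\beta$. This is a pointwise form of the classical spectral-gap bound [16].

The polynomial $\Gamma$ does not depend on $\Psi$, so $W^i_x$ exists if $\kappa>2$. In that case $\lambda_j>2\lambda_i$ for $j<i$ and $\lambda_j<2\lambda_i$ for $j>i$, and Theorem 1 applies. This proves Theorem 2(a).

### 4.3 Failure at the threshold

For an interval $J$, let $\Delta(\psi,J)=\inf_{P\in\mathcal P}\sup_J|\psi-P|$. Define
$$D(x)=\min_{\Psi\in\mathcal G_x}\Delta(\psi,[-\delta,\delta]),\qquad Z_i=\{D=0\}.$$
By compactness, $D$ is lower semicontinuous, so $Z_i$ is closed. For $i=2$, the pair $(u_x,t_x)$ is a smooth chart, so a curve with polynomial template is $C^\infty$.

By Lemma 2(a), the template $\psi_n$ of $\Psi_n$ satisfies $\psi_n(\zeta_nt)=\alpha_n\psi(t)$ modulo $\mathcal P$. Therefore every integral curve through $x$ satisfies
$$\Delta(\psi,I_n)\ge D(x_n)/\alpha_n.\tag{3}$$

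We use Atkinson's theorem [19]. If $f$ is integrable with mean zero for an ergodic probability measure, $S$ has positive measure and $\epsilon>0$, then for a.e. $x\in S$ there are infinitely many $n$ with $x_n\in S$ and $|\sum_{l<n}f(x_l)|<\epsilon$.

Suppose $\operatorname{supp}\mu\not\subset Z_i$. For some $c>0$, the open set $S=\{D>c\}$ has positive measure. Apply Atkinson's theorem to $f=\log a_{i-1}-\kappa\log a_i$. For a.e. $x\in S$, inequality (3) gives
$$\Delta(\psi,I_n)\ge\tfrac c2\,\zeta_n^{-\kappa}\quad\text{for infinitely many }n.$$
Order $\kappa-1$ would give $\Delta(\psi,I_n)=o(\zeta_n^{-\kappa})$, because $\kappa<d+1$. So it fails along every integral curve at a.e. point of $S$. Invariance and ergodicity complete the proof of Theorem 2(b). ∎

## 5 An explicit criterion for perturbed Cat maps

**Theorem 4.** *Let $\varphi$ be a perturbed Cat map with $L$ irreducible, and let $i=d_u\ge2$.*

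*(a) Suppose that $\lambda_{i-1}$ is not the same on all periodic orbits. Then (2) holds almost everywhere for every ergodic $\mu$. If also $\nu_{i-1}<\nu_i^2$, then $W^i$ exists at no point of the torus.*

*(b) Suppose that $d_u=2$ and $\lambda_1$ is the same on all periodic orbits. Then every integral curve of $V^2$ is $C^\infty$.*

*Hence, if $d_u=2$, then for any ergodic $\mu$ the derivative $W^2$ exists $\mu$-a.e. if and only if $\lambda_1>2\lambda_2$ or $\lambda_1$ is the same on all periodic orbits.*

The measure may be carried by a periodic orbit. Thus, for $d_u=2$, smoothness of the integral curve at a single periodic point forces all the integral curves to be smooth. We prove (a) here and (b) in Appendix D.

### 5.1 Polynomial templates force a constant exponent

Let $\mathcal C_x$ be the complete integral curve through $x$, which is unique by Lemma 1. By Lemma 2, $t_x$ maps it increasingly onto $\mathbb R$. Its template $\psi_x:\mathbb R\to\mathbb R$ depends continuously on $x$, uniformly on compact sets.

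Suppose that one $\psi_x$ belongs to $\mathcal P$. By Lemma 2(b), so does $\psi_y$ for every $y\in\mathcal C_x$. This curve is dense, so all templates belong to $\mathcal P$.

Let $\sigma(p)$ be the point on the $E^{i-1}$-curve through $p$ at which $h_{i-1}$ has increased by 1. By Lemma 1, $\sigma$ is continuous and maps $\mathcal C_x$ to $\mathcal C_{\sigma x}$. It preserves $t_x$. The function $\eta(p)=u_p(\sigma p)$ is continuous and positive on the torus. For $p\in\mathcal C_x$ with $t_x(p)=\tau$, define the gap
$$g_x(\tau):=u_x(\sigma p)-u_x(p)=\rho_{i-1}(x,p)\,\eta(p).$$
Along both curves $u_x$ is a polynomial in $t_x$, so $g_x$ is a positive polynomial in $\mathcal P$. Moreover, $g_p'(0)$ is continuous in $p$ and has the sign of $g_x'(\tau)$.

If $g_x$ were nonconstant, its derivative would be negative somewhere and positive for all large $\tau$. A dense half of $\mathcal C_x$ would then miss the nonempty open set $\{p:g_p'(0)<0\}$. Hence every $g_x$ is constant, which means that
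$$\rho_{i-1}(x,p)=\eta(x)/\eta(p)\qquad(p\in\mathcal C_x).$$

On the other hand, $\rho_{i-1}(\varphi x,\varphi p)=\rho_{i-1}(x,p)\,a_{i-1}(x)/a_{i-1}(p)$. It follows that $a_{i-1}\eta/(\eta\circ\varphi)$ is constant on the dense curve $\mathcal C_x$, and therefore on the torus. So $\lambda_{i-1}$ is the same on all periodic orbits.

Under the hypothesis of (a), then, no template belongs to $\mathcal P$. By compactness there are $r_0,c>0$ with
$$\Delta(\psi_x,[-r_0,r_0])\ge c\quad\text{for all }x.\tag{4}$$
The scaling used in (3) shows that order $\beta<d$ at any point forces $\zeta_n^{1+\beta}/\alpha_n\to0$. For $\beta=\kappa-1$, Atkinson's theorem excludes this almost everywhere. Together with Theorem 2(a), this gives (2). If $\nu_{i-1}<\nu_i^2$, then $\alpha_n\le\zeta_n^2$ for $\varphi$ close to $L$, which excludes order 1 at every point. ∎

### 5.2 Two examples on the three-torus

Let $L$ be irreducible with $m=3$ and $d_u=2$. Let $\mathrm x^{(1)}$ be the first Euclidean coordinate, and for small $\epsilon\ne0$ put
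$$\varphi(x)=Lx+\epsilon\sin(2\pi\mathrm x^{(1)})\,v_1.$$
The direction $v_1$ is invariant, with stretching factor $\nu_1+c\cos(2\pi\mathrm x^{(1)})$. Here $c\ne0$, since irreducibility prevents $v_1$ from having a zero coordinate. All half-integer points are periodic, and the orbits of $0$ and $(\tfrac12,0,0)$ have different values of $\lambda_1$. Theorem 4(a) therefore applies.

- Let $L$ have characteristic polynomial $\nu^3-6\nu^2+9\nu-1$. Then $\nu_1\approx3.53$ and $\nu_2\approx2.35$, so $\nu_1<\nu_2^2$. The iteration of [1] for $i=2$ converges exponentially on every orbit. Yet $V^2$ has a self-derivative at no point.
- Let $L$ have characteristic polynomial $\nu^3-5\nu^2+6\nu-1$. Then $\nu_1\approx3.25$ and $\nu_2\approx1.55$, so $\nu_2^2<\nu_1<\nu_2^3$. Almost everywhere, $V^2$ has order 1 but not order 2. The iteration of [1] diverges, while the two-sided method converges to $W^2$ with $\gamma\approx0.29$.

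## 6 Conclusion

Convergence of the curvature recursion does not show that an intermediate CLV is differentiable. In the generic families of Theorem 3, the correct test is $\lambda_{i-1}>2\lambda_i$, and the two-sided method converges whenever this test is passed. For Cat maps with simple positive stable eigenvalues, the results apply to stable CLVs by time reversal.

Two limitations remain. For $i\ge3$, we proved genericity only for perturbed Cat maps. Without a dominated splitting, Theorem 1 still solves (1), but we make no claim that its solution is a derivative.

## Appendix A Convergence of the two-sided method

We have $\Pi_{x_1}d\varphi_x=\Pi_{x_1}d\varphi_x\Pi_x$, and angles between Oseledets spaces are subexponential along typical orbits. Hence the Oseledets spaces of $A$ are the projections of those of $d\varphi$, with exponents $\lambda_j-2\lambda_i$, $j\ne i$. Let $\pi^\pm$ be the invariant projections onto its expanding and contracting parts.

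Fix a small $\epsilon>0$ and put $\gamma'=\gamma-\epsilon$. The tempered form of Oseledets' theorem [17, Supplement] gives a measurable $K$ with $K(x_n)\le e^{\epsilon|n|}K(x)$ and
$$\|A^n_x\pi^-\|+\|A^{-n}_x\pi^+\|\le K(x)e^{-\gamma'n}\qquad(n\ge0).$$
Since $b$ is bounded, the series
$$\widehat W_x=\sum_{n\ge0}A^n_{x_{-n}}\pi^-b_{x_{-n-1}}-\sum_{n\ge1}A^{-n}_{x_n}\pi^+b_{x_{n-1}}$$
converges, solves (1), and satisfies $\|\widehat W_x\|\le CK(x)$.

The difference of two measurable solutions is $A$-invariant. By Poincaré recurrence, it is bounded along a sequence of forward times and a sequence of backward times. Both its components therefore vanish. This proves (a).

The components of $\widehat W$ along and orthogonal to the range of $Q_n$ satisfy both sweep recursions. Denote the errors in the computed quantities by bars. The initial errors $\bar Y_{-N}$ and $\bar c_N$ are $O(e^{\epsilon N})$. The range of $Q_n$ is the range of $\pi^+$, so
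$$\bar Y_n=(I-Q_nQ_n^T)A^{n+N}_{x_{-N}}\pi^-\bar Y_{-N}.$$
Thus $\bar Y_n$ and $\bar r_n$ are $O(e^{2\epsilon N-\gamma'(n+N)})$. Also $\|R_0^{-1}\cdots R_{n-1}^{-1}\|=O(e^{(\epsilon-\gamma')n})$. Consequently
$$\bar c_0=R_0^{-1}\cdots R_{N-1}^{-1}\bar c_N-\sum_{n=0}^{N-1}R_0^{-1}\cdots R_n^{-1}\bar r_n=O(e^{-(\gamma-3\epsilon)N}).$$
Letting $\epsilon\to0$ proves (b).

The error of the forward iteration is $A^n_x(W_0-\widehat W_x)$. It grows at rate $\lambda_1-2\lambda_i$ unless its top Oseledets component vanishes. Since $\widehat W_{x_n}$ grows subexponentially, (c) follows. ∎

## Appendix B Construction of the coordinates

**A product estimate.** Start with the leaf chart $\xi=(\xi_1,\dots,\xi_i)$ given by the components of $y-x$ along $e^1_x,\dots,e^i_x$ in the invariant splitting. Use the maximum norm. Let $F_x$ represent $\varphi^{-1}$ from the chart at $x_1$ to the chart at $x$. Its derivative at 0 is $\operatorname{diag}(1/a_j(x))$. On a small cube, all $F_x$ are contractions with a common factor $\theta<1$. Put $F^n_x=F_x\circ\dots\circ F_{x_{n-1}}$.

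We use the submultiplicative norm $\|f\|_r=\sum_{k\le r}\sup\|D^kf\|/k!$. Suppose that $\|F^n_x\|_r\le C\theta^n$ for all $x,n$, as is true for $r=0$. If matrix functions $M_x$ are uniformly bounded in $C^{r+1}$, then
$$\|M_{x_l}\circ F^{n-l-1}_{x_{l+1}}\|_r\le\|M_{x_l}(0)\|+C\theta^{n-l-1}.$$
If also $\|M_x(0)\|$ is bounded below, it follows that
$$\Big\|\prod_{l=0}^{n-1}M_{x_l}\circ F^{n-l-1}_{x_{l+1}}\Big\|_r\le C\prod_{l=0}^{n-1}\|M_{x_l}(0)\|.\tag{5}$$
Taking $M=DF$ and inducting on $r$ gives $\|F^n_x\|_r\le C_r/\zeta_n$ for every $r$.

**Part (a).** For a positive continuous function $c$, define an operator on continuous families of smooth functions by $(\mathcal T_cf)_{x_1}=c(x)f_x\circ F_x$. If $f=O(|\xi|^{q+1})$, the chain rule gives $\|f_x\circ F^n_x\|_r\le C_r\zeta_n^{-q-1}$. Hence $\sum_n\mathcal T_c^nf$ converges in every $C^r$ whenever $c<a_i^{q+1}$.

With $c=a_i$ and $q=1$, set
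$$t=\xi_i+\sum_{n\ge0}\mathcal T_{a_i}^n(\mathcal T_{a_i}\xi_i-\xi_i).$$
Then $\mathcal T_{a_i}t=t$. Replace $\xi_i$ by $t$ and shrink the cube.

Now write $\mathcal T=\mathcal T_{a_{i-1}}$ and start from $u=\xi_{i-1}$, for which $u-\mathcal Tu=O(|\xi|^2)$. Let $2\le q\le d$. Modulo higher-order terms, $\mathcal T$ shifts the base point and multiplies the coefficient of a degree-$q$ monomial $\prod\xi_j^{k_j}$ by $a_{i-1}/\prod a_j^{k_j}$. Unless the monomial is $t^q$, this factor is at most $1/a_i<1$. A Neumann series therefore gives a correction of $u$ that removes all these monomials from $u-\mathcal Tu$.

After doing this for $q=2,\dots,d$, we have $u-\mathcal Tu=P(t)+f$, with $P\in\mathcal P$ and $f=O(|\xi|^{d+1})$. Subtracting $\sum_n\mathcal T^nf$ from $u$ gives (a) locally. The equations in (a) extend both functions to the whole leaf. All series converge uniformly for nearby maps, which gives continuity in $(x,\varphi)$.

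**Part (b).** Differentiating (a) gives
$$dt_x(e^j_y)=\Big(\prod_{l=1}^n\frac{a_i(x_{-l})}{a_j(y_{-l})}\Big)\,dt_{x_{-n}}(e^j_{y_{-n}}).$$
For $j<i$, the product tends to zero. For $j=i$, the last factor tends to 1, so the product has the positive limit $dt_x(e^i_y)$. The same argument applies to $du_x$ on $e^1,\dots,e^{i-1}$, where $dt_x$ vanishes.

Since $\rho_j(x,y')=\rho_j(x,y)\rho_j(y,y')$, we obtain $dt_x=\rho_i(x,y)dt_y$. Likewise, the differential of $u_x-\rho_{i-1}(x,y)u_y$ vanishes on $\ker dt_x$. Locally this difference is therefore a smooth function $\chi_{x,y}(t_x)$. By (a),
$$\chi^{(d+1)}_{x,y}=\Big(\prod_{l=1}^n\frac{a_{i-1}(x_{-l})}{a_i(x_{-l})^{d+1}}\Big)\chi^{(d+1)}_{x_{-n},y_{-n}},$$
evaluated at corresponding points. The last factor stays bounded and the product tends to zero. So $\chi_{x,y}$ is locally in $\mathcal P$, and by connectedness it is one polynomial on the whole leaf.

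**Part (c).** The form of the map follows from (a). Apply (5) to $M_x=\partial_wG^1_x$, for which $\|M_x(0)\|=1/a_{i-1}(x)$. ∎

## Appendix C Genericity

It suffices to work in a small neighborhood of a given map, with fixed $N_0,d,\delta$. Let $p$ be a periodic point, continued to nearby maps. The condition $D(p)>0$ is open, since $D$ is lower semicontinuous jointly in the point and the map. By Theorem 2, it implies (2) for every fully supported ergodic measure. We show that it is dense.

**Lemma 3.** *Every nontrivial integral arc contains a point whose forward orbit does not accumulate at $p$.*

*Proof.* Choose $n_1$ so that $d\varphi^{n_1}$ stretches $E^i$ by at least 3. Choose $\epsilon_0$ so that distinct points of the orbit $O(p)$ are more than $4\epsilon_0$ apart, and chords on integral arcs of length $3\epsilon_0$ are at least half the corresponding arc length.

The first and last thirds of such an arc are at least $\epsilon_0/2$ apart. So one of them stays at distance at least $\epsilon_0/4$ from $O(p)$. Its image under $\varphi^{n_1}$ again contains an arc of length $3\epsilon_0$. Start with a long iterate of the given arc and repeat. The nested preimages contain a point whose orbit stays away from $O(p)$ along an arithmetic progression of times. This orbit cannot accumulate at $p$. ∎

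Let $\alpha$ and $\zeta$ be the products of $a_{i-1}$ and $a_i$ over a period of $p$ in the oriented cover. After a small perturbation, $\log\alpha/\log\zeta$ is not an integer. By Lemma 2(a), the return map acts on templates by
$$\psi_{\rm new}(\zeta t)=\alpha\psi(t)+P(t),\qquad P\in\mathcal P.$$
On the coefficient of $t^q$, this is an affine map with positive multiplier $\alpha\zeta^{-q}\ne1$. It therefore has a unique fixed point $\psi_*\in\mathcal P$, and every bounded orbit in $\mathcal P$ converges to $\psi_*$. Put $U=u_p-\psi_*(t_p)$. Iterating a curve with polynomial template and using compactness of $\mathcal G_p$, we find that
$$D(p)=0\ \Longrightarrow\ U\text{ vanishes on some curve of }\mathcal G_p.\tag{6}$$

Suppose $D(p)=0$. By Lemma 3, choose $y\ne p$ on this curve, close to $p$, whose forward orbit does not accumulate at $p$. Its backward orbit converges to $O(p)$. Since the forward limit set is closed and invariant, it cannot contain $y$. Thus a small ball about $y$ avoids $O(p)$ and the rest of the orbit of $y$.

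Let $\Theta$ be a diffeomorphism supported in this ball, with $\Theta(y)=y$ and
$$(d\Theta_y)^{-1}e^i_y=e^i_y+\epsilon e^{i-1}_y,\qquad\epsilon\ne0.$$
It can be taken arbitrarily $C^\infty$-close to the identity. Let $\tilde\varphi=\varphi\circ\Theta$, and mark its objects by tildes.

The orbits of $p$ and $y$ are unchanged. So is the map near $O(p)$ and near the points $y_{-n}$, $n\ge1$. Hence the leaf through $p$ and the function $U$ are unchanged near $y$.

The space $E^1\oplus\dots\oplus E^i$ at $y$ depends only on derivatives along the past orbit, so it is unchanged. The space $E^i\oplus\dots\oplus E^{d_u}\oplus E^s$ at $y_1$ depends only on the future, so it too is unchanged. Therefore $\tilde E^i_y$ is spanned by $e^i_y+\epsilon e^{i-1}_y$. Since $dU(e^i_y)=0$,
$$d\tilde U(e^i_y+\epsilon e^{i-1}_y)=\epsilon\,\rho_{i-1}(p,y)\ne0.\tag{7}$$

If $\tilde D(p)=0$, then (6) gives a curve of $\tilde{\mathcal G}_p$ on which $\tilde U=0$. This curve passes through $y$:

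- In case (i), $\tilde U$ is strictly monotone on each segment of constant $\tilde t_p$ in the two-dimensional chart, and $\tilde U(y)=0$.
- In case (ii), the lifted orbits are unchanged, so $\tilde h_j(y)=h_j(y)=h_j(p)=\tilde h_j(p)$ for $j<i$. Lemma 1 applies.

This contradicts (7). Hence $\tilde D(p)>0$, and Theorem 3 follows. ∎

## Appendix D Smoothness when the leading exponent is constant

Here $L$ is irreducible and $d_u=2$. The following lemma uses stable translations as in accessibility arguments such as [20].

**Lemma 4.** *A continuous function on $\mathbb T^m$ that is constant along each integral curve of $V^1$ is constant.*

*Proof.* Conjugate by $H$, and call the resulting function $f$. By Lemma 1, the curves become
$$T\mapsto x+Tv_1+\omega(x,T)v_2,$$
where $\omega$ is continuous and periodic in $x$, and $\omega(Lx,\nu_1T)=\nu_2\omega(x,T)$.

Suppose first that $\omega$ is invariant under translating $x$ by the stable space of $L$. That space is dense, so $\omega$ does not depend on $x$. It is then additive in $T$, hence linear, and the scaling relation makes it zero. The curves are dense lines, and $f$ is constant.

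Otherwise, $\omega(x+s_0,T)\ne\omega(x,T)$ for some $x$, $T$ and stable vector $s_0$. As $s$ runs from $0$ to $s_0$, the points $y_s=x+Tv_1+\omega(x+s,T)v_2$ fill a nontrivial segment $J$ parallel to $v_2$. The points $y_s+s$ and $x+s$ lie on one curve, so
$$f(L^n(y_s+s))=f(L^n(x+s)).$$
Since $L^ns\to0$ uniformly, the oscillation of $f$ on $L^nJ$ tends to zero. These segments become arbitrarily dense, so $f$ is constant. ∎

Now assume that $\lambda_1$ is the same on all periodic orbits. Livšic's theorem [17, Theorem 19.2.1] says that a Hölder function with zero sums over all periodic orbits of a transitive Anosov map is a continuous coboundary. We may therefore rescale $e^1$, and $u_x$ accordingly, so that $a_1$ is a constant $a$. Lemma 2(a),(b) then hold with $\rho_1\equiv1$.

**Step 1: the weak curves in a leaf are translates.** An analogous equidistance property is used in [6]. For a positively oriented arc $J$ tangent to $E^1$, let $|J|_u$ and $|J|_h$ be the increments of $u_x$ and $h_1$. The first does not depend on the base point $x$ in the leaf. Under $\varphi$, they are multiplied by $a$ and $\nu_1$. Both are comparable to length on long arcs. Hence $a=\nu_1$, and the two increments are uniformly comparable on all arcs.

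Thus $h_1$ is Lipschitz along $e^1$. Its upper derivative along $e^1$ is a measurable $\varphi$-invariant function, so it equals a constant $c_0>0$ almost everywhere for the SRB measure. This holds at area-almost every point of some entire unstable leaf. Fubini's theorem in the coordinates $(u_x,t_x)$ and continuity give $|J|_h=c_0|J|_u$ on that leaf. The leaf is dense, so the identity holds for all arcs.

The integral curves of $V^2$ in a leaf are the level sets of $h_1$. They therefore differ by translations in $u_x$. Writing $\equiv$ for equality modulo $\mathcal P$, Lemma 2(b) gives
$$\psi_y(t)\equiv\psi_x\big(t_x(y)+\rho_2(x,y)\,t\big)\qquad(y\in\mathcal F^2(x)).\tag{8}$$

**Step 2: all templates agree after rescaling.** If one template is in $\mathcal P$, then all are, by Section 5.1, and we are done. Otherwise (4) holds. Put
$$M_x(r)=\frac1r\int_0^r\Delta(\psi_x,[-s,s])\,ds.$$
The integrand is continuous, nondecreasing and zero at $s=0$. So $M_x$ tends to zero at 0 and is strictly increasing wherever it is positive. By (4), $M_x(2r_0)\ge c/2$. The equation $M_x(r(x))=c/4$ therefore defines a continuous positive function $r$.

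Set $\chi_x(t)=\psi_x(r(x)t)$. If $y$ lies on the $E^1$-curve through $x$, then $t_x(y)=0$. Equation (8) gives $\rho_2(x,y)r(y)=r(x)$, and hence $\chi_y\equiv\chi_x$.

For a fixed point $p$ and compact interval $J$, apply Lemma 4 to the function $x\mapsto\Delta(\chi_x-\chi_p,J)$. It vanishes at $p$, so it vanishes everywhere. Thus $\chi_x\equiv\chi_p$ for all $x$ and $p$.

**Step 3: the templates are polynomials.** Apply (8) and Step 2 to the point of $\mathcal C_x$ with $t_x=\tau$. For every $\tau\in\mathbb R$, we obtain $c_\tau>0$ with
$$\psi_x(\tau+c_\tau t)\equiv\psi_x(t).$$
So $\Delta(\psi_x,J)$ is unchanged when $J$ is moved by $t\mapsto\tau+c_\tau t$. If some $c_\tau\ne1$, iterating this map or its inverse shrinks any compact interval to a point. By continuity, $\Delta(\psi_x,J)=0$ for all $J$, contradicting (4).

Hence $c_\tau=1$ for all $\tau$. The distribution $\psi_x^{(d+1)}$ is then translation invariant, so it is constant, and $\psi_x$ is a polynomial. Since $(u_x,t_x)$ are smooth local coordinates on the leaf, $\mathcal C_x$ is $C^\infty$. This proves Theorem 4(b). ∎
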